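\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Hull}{\mathscr H}
\newcommand{\UU}{\mathscr U}
\newcommand{\ZZ}{\mathscr Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator*{\Ave}{Average}

\begin{document}

\title[Almost transitive renormings]{The Kalton--Peck space has no almost transitive renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no twisted Hilbert space with strictly singular quotient map has an
equivalent almost transitive, or even convex-transitive, norm. This applies to the
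Kalton--Peck space $Z_2$, and the result extends to the Rochberg spaces of all orders.
The proof uses recurrence in compact sets of seminorms. The same method decides the
renorming problem for two classes of Orlicz spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the amount of symmetry that an equivalent norm can give to a space
which is close to Hilbert space. A norm is \emph{transitive} if the group of surjective
linear isometries acts transitively on the unit sphere. It is \emph{almost transitive} if
the orbits are dense in the sphere, and \emph{convex-transitive} if the closed convex hull
of each of them is the unit ball. Each property implies the next. The isomorphic part of
Mazur's rotations problem asks whether a separable Banach space with a transitive norm is
isomorphic to a Hilbert space; see the surveys \cite{BR,CFR}. Thus every proof that a
separable space has no almost transitive renorming removes an isomorphism class from the
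list of possible counterexamples.

Deville, Godefroy and Zizler \cite[p.~176]{DGZ} asked whether every superreflexive space
has an almost transitive renorming. Ferenczi and Rosendal \cite{FR} gave a hereditarily
indecomposable counterexample. Dilworth and Randrianantoanina \cite{DR} then ruled out
$\ell_p$ for $p\neq2$, and many other spaces, by showing that almost transitivity produces
block sequences with Euclidean growth. Recently Wu \cite[Theorems 6.3 and 6.5]{Wu} excluded
the asymptotically Hilbertian spaces not isomorphic to Hilbert spaces, and the spaces whose
algebra of operators is commutative modulo the strictly singular ones.

None of these results applies to the Kalton--Peck space $Z_2$ \cite{KP}. It is saturated
with copies of $\ell_2$ and has type $2-\e$ and cotype $2+\e$ for all $\e>0$. It is also
isomorphic to its square, and it is not asymptotically Hilbertian. To our knowledge the
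question has remained open for $Z_2$, and for its higher order analogues $\ZZ_n$, the
Rochberg spaces \cite{Roch,CCK,CCC}. We answer it in the negative. Our main result,
Theorem~\ref{th:main}, is the following: \emph{a separable twisted Hilbert space of finite
order which has a largest Hilbert subspace and an equivalent convex-transitive norm is
isomorphic to a Hilbert space.} Here ``largest'' is meant modulo compact operators
(Definition~\ref{def:largest}). The hypothesis holds for every twisted Hilbert space with
strictly singular quotient map and for every $\ZZ_n$.

The difficulty is that transitivity moves only one vector at a time, and the position of
one vector is invisible to isomorphic invariants. We overcome it by letting the isometry
group act on a compact set of seminorms and passing to a minimal invariant subset.
Recurrence then allows us to move a new vector while preserving finitely many conditions
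already imposed. In the limit, one seminorm is large on a whole weakly null sequence. In the
presence of a singular exact sequence this cannot happen.

The paper is arranged as follows. Section~\ref{sec:hulls}, \emph{Hulls of seminorms and
recurrence}, contains the general criterion. In Section~\ref{sec:twisted}, \emph{Twisted
Hilbert spaces and their Hilbert subspaces}, we prove the main theorem, and
Section~\ref{sec:rochberg}, \emph{Singular sequences and Rochberg spaces}, verifies its
hypothesis in the examples. Section~\ref{sec:further}, \emph{Further applications}, treats a
problem of Dilworth and Randrianantoanina for subspaces of twisted Hilbert spaces, and then
Orlicz spaces. We do not solve Mazur's problem, nor do we decide the renorming question for
every twisted Hilbert space. The closing remarks indicate where the method stops.

\subsection{Notation}
Spaces are real or complex, except in Section~\ref{sec:orlicz}, where they are real.
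Subspaces are closed, operators are bounded and linear, and embeddings are isomorphic
embeddings. A space is \emph{Hilbertian} if it is isomorphic to a Hilbert space. A
continuous seminorm is \emph{Hilbertian} if it satisfies the parallelogram law. On a
separable space $X$ this means that it has the form $\|A(\cdot)\|$ for an operator
$A:X\to\ell_2$. We write $\Iso(X)$ for the group of surjective linear isometries of $X$,
and $\|L\|$ for the supremum of a seminorm $L$ on the unit ball. The ultrapower of $X$ along
$\UU$ is $X_\UU$. Ultrafilters on directed sets are assumed to contain the tails.

\section{Hulls of seminorms and recurrence}\label{sec:hulls}

We need two elementary facts about a convex-transitive space $X$. First, if $L$ is a
continuous seminorm, then convexity and continuity give
\begin{equation}\label{eq:sup}
\sup_{g\in\Iso(X)}L(gx)=\|L\|\qquad(\|x\|=1).
\end{equation}
Second, if $X$ is reflexive then $X^*$ is convex-transitive too. Indeed, by the
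Hahn--Banach theorem, both properties say that $\sup_g\operatorname{Re}x^*(gx)=1$ for all
normalized $x\in X$ and $x^*\in X^*$.

\begin{definition}
The \emph{hull} $\Hull(p)$ of a continuous seminorm $p$ on $X$ is the closure of
$\{p\circ g:g\in\Iso(X)\}$ in the topology of pointwise convergence.
\end{definition}

The hull is compact by Tychonoff's theorem, and it consists of seminorms $L$ with
$\|L\|\leq\|p\|$. Each $g\in\Iso(X)$ acts on it by the homeomorphism $L\mapsto L\circ g$.
The hull depends on the norm of $X$, whereas the next notions do not change under renorming.

\begin{definition}
Let $p$ and $q$ be continuous seminorms on $X$.
\begin{itemize}
\item[(a)] A sequence $(x_n)$ is \emph{$q$-null} if it is weakly null and $q(x_n)\to0$.
\item[(b)] A \emph{limit of $p$} is the pointwise limit of a net $(p\circ T_\alpha)$, where
$(T_\alpha)$ is a bounded net of operators on $X$.
\item[(c)] We say that $q$ \emph{controls} $p$ if $L(x_n)\to0$ for every limit $L$ of $p$
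and every $q$-null sequence $(x_n)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:criterion}
Let $X$ be a convex-transitive space with separable dual. Let $q$ be a continuous seminorm
that controls itself and admits a normalized $q$-null sequence. If $q$ controls $p$, then
$0\in\Hull(p)$. That is, there is a net $(g_\alpha)$ in $\Iso(X)$ such that
$p(g_\alpha x)\to0$ for every $x\in X$.
\end{theorem}

The theorem is obtained by iterating the next lemma. A nonempty closed invariant set
$\Lambda\subset\Hull(p)$ is called \emph{minimal} if it has no proper subset with the same
properties. Such sets exist by Zorn's lemma, and every orbit in $\Lambda$ is dense in
$\Lambda$. This is Birkhoff's classical source of recurrence.

\begin{lemma}\label{lem:rec}
Let $X$ be convex-transitive and let $\Lambda\subset\Hull(p)$ be a minimal set other than
$\{0\}$. There is $c>0$ with the following property. Given a normalized sequence $(v_n)$
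and a nonempty relatively open set $U\subset\Lambda$, there is $t\in\Iso(X)$ such that
\[
\{L\in U: L(t^{-1}v_n)>c\}\neq\varnothing\qquad\text{for infinitely many }n.
\]
\end{lemma}

\begin{proof}
Fix a nonzero $L_0\in\Lambda$ and put $c=\|L_0\|/2$. By \eqref{eq:sup} there are
$g_n\in\Iso(X)$ with $L_0(g_nv_n)>c$. The seminorms $L_n=L_0\circ g_n$ belong to the compact
set $\Lambda$, so the sequence $(L_n)$ has a cluster point $L_\infty\in\Lambda$. The orbit
of $L_\infty$ is dense, hence $L_\infty\circ t\in U$ for some $t\in\Iso(X)$. Now
$\{L\in\Lambda:L\circ t\in U\}$ is a neighbourhood of $L_\infty$, and it contains $L_n$ for
infinitely many $n$. For these $n$ we have $L_n\circ t\in U$ and
$(L_n\circ t)(t^{-1}v_n)=L_n(v_n)>c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Suppose $0\notin\Hull(p)$. Fix a minimal set $\Lambda\subset\Hull(p)$ and the constant $c$
of the lemma. Let $(v_n)$ be a normalized $q$-null sequence and let $(x_i^*)$ be dense in
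$X^*$. For each $t\in\Iso(X)$ the seminorm $q\circ t^{-1}$ is a limit of $q$. Since $q$
controls itself, $(t^{-1}v_n)_n$ is again $q$-null.

We construct unit vectors $u_j$ and nonempty open sets
$\Lambda=U_0\supset U_1\supset\cdots$. Given $U_{j-1}$, apply the lemma to it and obtain
$t$. Among the infinitely many indices provided, choose $n$ so large that $u_j=t^{-1}v_n$
satisfies
\[
q(u_j)<1/j\qquad\text{and}\qquad |x_i^*(u_j)|<1/j\quad(i\leq j).
\]
The set $U_j=\{L\in U_{j-1}:L(u_j)>c\}$ is open and nonempty, so the induction continues.

The sequence $(u_j)$ is $q$-null. The closed sets $\{L\in\Lambda:L(u_j)\geq c\}$ have the
finite intersection property, so some $L\in\Lambda$ satisfies $L(u_j)\geq c$ for all $j$.
But $L$ is a limit of $p$, and $q$ controls $p$. This is a contradiction.
\end{proof}

The conclusion of Theorem~\ref{th:criterion} is familiar in the almost transitive space
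$L_r[0,1]$ with $r>2$. There one can take $p=q=\|\cdot\|_1$, and the $g_\alpha$ squeeze
functions onto short intervals. In general it says that $X$ can be pushed isometrically
towards the kernel of $p$. We shall apply it when that kernel is simpler than $X$.

\section{Twisted Hilbert spaces and their Hilbert subspaces}\label{sec:twisted}

We use the notion of order from \cite[Section~4]{CCC}, written in terms of filtrations.

\begin{definition}
A Banach space $X$ is a \emph{twisted Hilbert space of order $m$} if it has subspaces
\begin{equation}\label{eq:filt}
0=X_0\subset X_1\subset\dots\subset X_m=X
\end{equation}
such that every quotient $X_i/X_{i-1}$ is Hilbertian.
\end{definition}

Order one means Hilbertian, and order two gives the usual twisted Hilbert spaces. All these
spaces are reflexive, because reflexivity is a three-space property. If $X$ has order $m$,
then so do $X^*$ and $X_\UU$: use the subspaces $X_{m-i}^\perp$ and $(X_i)_\UU$,
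respectively.

\begin{definition}\label{def:largest}
A Hilbertian subspace $H$ of $X$ is a \emph{largest Hilbert subspace} if, for every
operator $B:\ell_2\to X$, the composition of $B$ with the quotient map $X\to X/H$ is compact.
\end{definition}

\begin{theorem}\label{th:main}
Let $X$ be a separable twisted Hilbert space of finite order with a largest Hilbert
subspace. If $X$ has an equivalent convex-transitive norm, then $X$ is Hilbertian.
\end{theorem}

We first show how to lower the order, and then prove the dual form of the theorem.

\begin{lemma}\label{lem:descent}
Let $J:X\to Z$ be an embedding into a twisted Hilbert space of order $m\geq2$, with
filtration $(Z_i)$. Let $Q$ be an operator from $Z$ onto a Hilbert space with kernel
$Z_{m-1}$, and put $p(x)=\|QJx\|$. If $0\in\Hull(p)$, then $X$ embeds into a twisted
Hilbert space of order $m-1$.
\end{lemma}

\begin{proof}
Take a net of isometries with $p(g_\alpha x)\to0$ for all $x$, and an ultrafilter $\UU$ on
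its index set. The map $x\mapsto[Jg_\alpha x]$ embeds $X$ into $Z_\UU$, with the same bounds
as $J$. By the open mapping theorem $\dist(Jg_\alpha x,Z_{m-1})\to0$. Hence the range lies
in $(Z_{m-1})_\UU$, which has order $m-1$.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $X$ be a separable space that embeds into a twisted Hilbert space of finite order.
Suppose that $X$ has an infinite-dimensional subspace $Y$ such that $X/Y$ is Hilbertian and
every operator $X\to\ell_2$ is compact on $Y$. Then $X$ has no equivalent convex-transitive
norm.
\end{proposition}

\begin{proof}
Let $R$ be an operator from $X$ onto a Hilbert space with kernel $Y$, and put
$q(x)=\|Rx\|$. Since $Y$ is reflexive and infinite-dimensional, it contains a normalized
weakly null sequence, and this sequence is $q$-null.

We claim that $q$ controls every Hilbertian seminorm, itself included. The parallelogram law
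survives pointwise limits. Thus a limit of a Hilbertian seminorm has the form
$\|A(\cdot)\|$ for some operator $A:X\to\ell_2$. If $(x_n)$ is $q$-null, there are
$y_n\in Y$ with $\|x_n-y_n\|\to0$. The sequence $(y_n)$ is weakly null and $A|_Y$ is
compact, so $Ay_n\to0$. Therefore $Ax_n\to0$, as claimed.

Now give $X$ a convex-transitive norm, if it has one. By Theorem~\ref{th:criterion}, the hull
of \emph{every} Hilbertian seminorm on $X$ contains $0$. The seminorm in
Lemma~\ref{lem:descent} is Hilbertian whichever embedding $J$ is used, so we can apply that
lemma repeatedly until the order is one. Thus $X$ is Hilbertian. An isomorphism
$X\to\ell_2$ is then compact on the infinite-dimensional space $Y$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $H$ be a largest Hilbert subspace and let $\pi:X\to X/H$ be the quotient map. If $X$ is
not Hilbertian, then $X/H$ is infinite-dimensional. Consider the subspace
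$Y=H^\perp=\pi^*[(X/H)^*]$ of $X^*$. It is infinite-dimensional, and $X^*/Y=H^*$ is
Hilbertian.

Let $A:X^*\to\ell_2$ be an operator. By reflexivity $A^*$ maps $\ell_2^*$ into $X$, so
$\pi A^*$ is compact. Its adjoint $A\pi^*$ is compact as well, which says that $A$ is compact
on $Y$. The space $X^*$ is a separable twisted Hilbert space of finite order, so
Proposition~\ref{prop:dual} shows that it has no equivalent convex-transitive norm. Since
$X$ is reflexive, neither has $X$.
\end{proof}

\section{Singular sequences and Rochberg spaces}\label{sec:rochberg}

An exact sequence is called \emph{singular} if its quotient map is strictly singular. The
next lemma is a standard perturbation argument; compare the study of singularity in
\cite{CCK}.

\begin{lemma}\label{lem:tower}
Let $X$ be a twisted Hilbert space with filtration \eqref{eq:filt}. Assume that the quotient
map $X_{i+1}/X_{i-1}\to X_{i+1}/X_i$ is strictly singular for $1\leq i<m$. Then $X_1$ is a
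largest Hilbert subspace of $X$.
\end{lemma}

\begin{proof}
An operator on a Hilbert space is compact if it sends orthonormal sequences to norm null
sequences. So it suffices to prove, by induction on $i$, that $\dist(Be_k,X_1)\to0$ for every
operator $B:\ell_2\to X_i$ and every orthonormal sequence $(e_k)$. This is clear for $i=1$.

Assume it for $i$ and let $B:\ell_2\to X_{i+1}$. The composition
\[
\ell_2\longrightarrow X_{i+1}\longrightarrow X_{i+1}/X_{i-1}\longrightarrow X_{i+1}/X_i
\]
is strictly singular and acts between Hilbertian spaces, so it is compact. Suppose that
$\dist(Be_k,X_1)\geq\delta>0$ along a subsequence. Passing to a further subsequence, we find
$z_k\in X_i$ with $\sum_k\|Be_k-z_k\|<\infty$. Then $e_k\mapsto z_k$ defines an operator from
the closed span of $(e_k)$ into $X_i$. The induction hypothesis gives
$\dist(z_k,X_1)\to0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:singular}
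If there is a singular exact sequence
\[
\begin{CD}
0@>>>\ell_2@>>>X@>>>\ell_2@>>>0,
\end{CD}
\]
then $X$ has no equivalent convex-transitive norm. In particular, the Kalton--Peck space
$Z_2$ has no equivalent almost transitive norm.
\end{corollary}

\begin{proof}
The sequence does not split, so $X$ is not Hilbertian. Apply Lemma~\ref{lem:tower} with $m=2$
and then Theorem~\ref{th:main}. The sequence defining $Z_2$ is singular by
\cite[Section~6]{KP}.
\end{proof}

Many other singular twisted Hilbert spaces are constructed in \cite{CFG}.

We turn to higher orders. Let $\mathscr C$ be the Calder\'on space of analytic functions on
the unit strip associated with the couple $(\ell_\infty,\ell_1)$. The $n$-th \emph{Rochberg
space} \cite{Roch} is
\[
\ZZ_n=\left\{\left(\frac{f^{(n-1)}(1/2)}{(n-1)!},\dots,f'(1/2),f(1/2)\right):
f\in\mathscr C\right\},
\]
with the quotient norm. Let $\imath_{n,n+k}$ append $k$ zeros on the right, and let
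$\pi_{n+k,k}$ retain the last $k$ coordinates. We use two facts, for which see
\cite[Theorem~4]{CCK} and \cite[Sections~3 and~4]{CCC}. The first is that the sequences
\begin{equation}\label{eq:roch}
\begin{CD}
0@>>>\ZZ_n@>{\imath_{n,n+k}}>>\ZZ_{n+k}@>{\pi_{n+k,k}}>>\ZZ_k@>>>0
\end{CD}
\end{equation}
are exact. The second is that $\ZZ_1=\ell_2$ and that, for $n=k=1$, the sequence
\eqref{eq:roch} is isomorphic to the Kalton--Peck sequence.

\begin{corollary}\label{cor:rochberg}
For $n\geq2$, the space $\ZZ_n$ has no equivalent convex-transitive norm. The same holds for
every finite direct sum of Rochberg spaces with at least one summand other than $\ZZ_1$.
\end{corollary}

\begin{proof}
Put $X_i=\imath_{i,n}[\ZZ_i]$ for $i<n$ and $X_n=\ZZ_n$. By \eqref{eq:roch}, the maps
$\pi_{i+1,2}$ and $\pi_{i+1,1}$ identify $X_{i+1}/X_{i-1}$ with $\ZZ_2$ and $X_{i+1}/X_i$ with
$\ell_2$. Under these identifications the quotient map between them is $\pi_{2,1}$, which is
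strictly singular. By Lemma~\ref{lem:tower}, $X_1$ is a largest Hilbert subspace of $\ZZ_n$.

Finite direct sums preserve both finite order and the existence of a largest Hilbert
subspace. Each space in the statement contains $\ZZ_2$, so it is not Hilbertian, and
Theorem~\ref{th:main} applies.
\end{proof}

These conclusions persist if the complex spaces are regarded as real ones. Indeed, a real
operator from the real $\ell_2$ into a complex space extends to a complex operator on the
complex $\ell_2$. So a largest Hilbert subspace remains one for the real structure.

\section{Further applications}\label{sec:further}

\subsection{A problem of Dilworth and Randrianantoanina}

Problem~1.1 in \cite{DR} asks whether a space must be Hilbertian when all its
infinite-dimensional subspaces have almost transitive renormings. It is shown there that
this is so for subspaces of $L_r$ with $r>2$, and for subspaces of the reflexive Schatten
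classes. We obtain the same answer for subspaces of twisted Hilbert spaces, with no
singularity assumption. We need the simplest case of Theorem~\ref{th:criterion}, that of a
compact seminorm. For order two, this step could be replaced by Wu's theorem on
asymptotically Hilbertian spaces \cite[Theorem~6.5]{Wu}.

\begin{lemma}\label{lem:compact}
If $Q$ is a compact operator defined on $X$, then $q=\|Q(\cdot)\|$ controls itself.
\end{lemma}

\begin{proof}
Let $L=\lim q\circ T_\alpha$, and suppose that $(x_n)$ is weakly null with $L(x_n)>c>0$ for
all $n$. Since $L$ is weakly lower semicontinuous, we may pass to a subsequence with
$L(x_i-x_j)>c$ for $i\neq j$. For each $k$ there is then $\alpha$ such that
$QT_\alpha x_1,\dots,QT_\alpha x_k$ are $c$-separated. All these vectors lie in the image
under $Q$ of one bounded set. This contradicts compactness.
\end{proof}

\begin{theorem}\label{th:hereditary}
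Let $X$ be a separable subspace of a twisted Hilbert space of finite order. If every
infinite-dimensional subspace of $X$ has an equivalent convex-transitive norm, then $X$ is
Hilbertian.
\end{theorem}

\begin{proof}
We use induction on the order $m$ of the containing space $Z$, the case $m=1$ being trivial.
Let $Q$ be as in Lemma~\ref{lem:descent}, and suppose that $X$ is not Hilbertian. It suffices
to find a non-Hilbertian subspace $Y\subset X$ on which $Q$ is compact. Indeed, give $Y$ a
convex-transitive norm. Lemma~\ref{lem:compact}, Theorem~\ref{th:criterion} and
Lemma~\ref{lem:descent} embed $Y$ into a space of order $m-1$, contrary to the induction
hypothesis.

The operator $Q$ is not bounded below on any finite-codimensional subspace of $X$. Hence it
is compact on some infinite-dimensional subspace $W\subset X$
\cite[Proposition~2.c.4]{LT1}. We construct finite-dimensional spaces $Y_n$ and decreasing
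finite-codimensional subspaces $V_n\supset Y_n$ of $X$. At step $n$, choose $V_n$ so that
\[
\|y\|\leq2\|y+x\|\qquad(y\in Y_1+\dots+Y_{n-1},\ x\in V_n).
\]
The norm $|v|=\|v\|+2^n\|Qv\|$ on $V_n$ is equivalent to the original one, and $V_n$ is not
Hilbertian. So there is a finite-dimensional $F\subset V_n$ such that $(F,|\cdot|)$ is at
Banach--Mazur distance at least $n$ from Euclidean space.

By Dvoretzky's theorem, applied in a suitable finite-codimensional subspace of $W$, there is
a $2$-Euclidean subspace $E\subset W\cap V_n$ with $\dim E=\dim F$ such that
\[
\|Q|_E\|\leq2^{-n}\qquad\text{and}\qquad\|v\|\leq2\|v+e\|\quad(v\in F,\ e\in E).
\]
Since $Q[F]$ is Euclidean, there is an operator $T:F\to E$ with
$\|Qv\|\leq\|Tv\|\leq2\|Qv\|$. Put $Y_n=\{v+2^nTv:v\in F\}$. For $y=v+2^nTv$ we have
$\|v\|\leq2\|y\|$ and $2^n\|Tv\|\leq3\|y\|$. Therefore
\[
\tfrac15|v|\leq\|y\|\leq2|v|\qquad\text{and}\qquad
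\|Qy\|\leq\|Qv\|+\|Tv\|\leq6\cdot2^{-n}\|y\|.
\]
The spaces $Y_n$ form a finite-dimensional decomposition of their closed span $Y$. The first
estimate shows that $Y$ is not Hilbertian. The second shows that $Q|_Y$ is a norm convergent
sum of finite-rank operators.
\end{proof}

\subsection{Orlicz spaces}\label{sec:orlicz}

By \cite[Theorem~2.17]{DR}, an Orlicz sequence space has a \emph{subspace} with an almost
transitive renorming exactly when it contains $\ell_2$. This leaves open the case of the
whole space for functions such as $M(t)=t^2\log^2(1/t)$ near $0$. The function spaces
$L_M[0,1]$ considered below also contain $\ell_2$.

An Orlicz function $M$ is \emph{regularly varying of index $r$} at $0$ (or at $\infty$) if
$M(\lambda t)/M(t)\to\lambda^r$ for each $\lambda>0$ as $t\to0$ (or $t\to\infty$). By
monotonicity, the convergence is uniform for $\lambda$ in bounded sets. If $1<r<\infty$, the
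complementary function $M^*$ is regularly varying of the conjugate index
\cite[Chapter~1]{BGT}. The corresponding Orlicz space is then separable and reflexive. We
normalize $M(1)=1$ and use the Luxemburg norm.

\begin{theorem}\label{th:orlicz}
Let $M$ be an Orlicz function.
\begin{itemize}
\item[(a)] Suppose that $M$ is regularly varying of index $2$ at $0$. Then $\ell_M$ has an
equivalent convex-transitive norm if and only if $M$ is equivalent to $t^2$ at $0$.
\item[(b)] Suppose that $M$ is regularly varying of index $r$ at $\infty$, where $1<r<\infty$
and $r\neq2$. Then $L_M[0,1]$ has an equivalent convex-transitive norm if and only if $M$ is
equivalent to $t^r$ at $\infty$.
\end{itemize}
\end{theorem}

The two cases have a common preparation. In (a), put $r=2$, $q=\|\cdot\|_\infty$ and
$\rho(x)=\sum_kM(|x(k)|)$. In (b), put $q=\|\cdot\|_1$ and $\rho(x)=\int M(|x|)$. Normalized
indicator functions of disjoint sets give $q$-null sequences, provided the sets grow
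indefinitely in (a) and shrink to measure zero in (b).

\begin{lemma}\label{lem:modular}
In both cases the following hold.
\begin{itemize}
\item[(i)] $\rho(x)-\|x\|^r\to0$ as $q(x)\to0$, uniformly on bounded sets.
\item[(ii)] Let $L$ be a continuous seminorm that does not tend to $0$ along some $q$-null
sequence. Then there is $c>0$ such that, for every $m$, one can find $x_1,\dots,x_m$ with
$L(x_i)>c$ for all $i$ and
\begin{equation}\label{eq:upper}
\Big\|\sum_{i\in I}\pm x_i\Big\|^r\leq2|I|
\end{equation}
for all $I\subset\{1,\dots,m\}$ and all choices of signs.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\rho(x)\leq\|x\|$ on the unit ball, we may assume that $\lambda=\|x\|$ stays in a
compact subset of $(0,\infty)$. Put $y=x/\lambda$, so that $\rho(y)=1$ and $q(y)\to0$. Fix
$\e>0$. We have $|M(\lambda t)-\lambda^rM(t)|\leq\e M(t)$ for all small $t$ in (a), and for
all large $t$ in (b). In (a) this applies to every coordinate of $y$ once $q(y)$ is small.
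In (b), for the remaining bounded range of $t$, the left side is at most $Ct$ by convexity.
Thus $|\rho(x)-\lambda^r|\leq\e+Cq(y)$.

(ii) After rescaling and passing to a subsequence, we have a $q$-null sequence in the unit
ball on which $L$ is bounded below. It tends to $0$ coordinatewise in (a) and in measure in
(b). By the usual gliding hump argument, a subsequence is asymptotic in norm to a sequence of
disjointly supported restrictions of its terms. Take $m$ of these restrictions, far out in
the sequence. Their signed sums over $I$ have $\rho\leq|I|$, norm at most $m$, and
arbitrarily small $q$. Now (i) gives \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orlicz}]
The ``if'' parts hold because $\ell_2$ and $L_r[0,1]$ are almost transitive. For the
converses, suppose that the space has an equivalent convex-transitive norm. We keep
$\|\cdot\|$ for the Luxemburg norm.

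(a) Assume that $M$ is not equivalent to $t^2$. If $M(t_k)\leq t_k^2/k$ with $t_k\to0$, then
$M^*(s_k)\geq ks_k^2/4$ for $s_k=2t_k/k$. So, passing to the dual if necessary, we may suppose
that $\limsup_{t\to0}M(t)/t^2=\infty$. The function $\varphi(n)=\|e_1+\dots+e_n\|$ then
satisfies
\begin{equation}\label{eq:phi}
\limsup_{n\to\infty}\varphi(n)/\sqrt n=\infty.
\end{equation}

Let us check that $q$ controls itself. Otherwise Lemma~\ref{lem:modular}(ii) applies to some
$L=\lim q\circ T_\alpha$, with $\|T_\alpha\|\leq K$. Fix an integer $d\geq2K^2/c^2$. Given $n$,
take $x_1,\dots,x_{dn}$ as in that lemma. Choose $T=T_\alpha$ and coordinates $k_i$ such that
$|Tx_i(k_i)|>c$ for all $i$. If $k_i$ is constant on a set $I$, then \eqref{eq:upper} with
suitable signs gives $c|I|\leq K\sqrt{2|I|}$, that is, $|I|\leq d$. Hence there is a set $I$
of $n$ indices on which the $k_i$ are distinct. Since
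$\Ave_\pm|\sum\pm a_i|\geq\max|a_i|$ for scalars, we obtain
\[
c\,\varphi(n)\leq\Big\|\max_{i\in I}|Tx_i|\Big\|
\leq\Ave_{\pm}\Big\|\sum_{i\in I}\pm Tx_i\Big\|\leq K\sqrt{2n}.
\]
This contradicts \eqref{eq:phi}.

Theorem~\ref{th:criterion} now gives isometries $g_\alpha$ of the convex-transitive norm with
$q(g_\alpha x)\to0$ for every $x$. Then $|x|=\lim_\UU\|g_\alpha x\|$ is an equivalent norm,
and $|x|^2=\lim_\UU\rho(g_\alpha x)$ by Lemma~\ref{lem:modular}(i). As
$t=\max(|a|,|b|)\to0$, regular variation gives
\[
M(|a+b|)+M(|a-b|)-2M(|a|)-2M(|b|)=o(M(t)).
\]
Summing over the coordinates of $g_\alpha x$ and $g_\alpha y$, we see that $|\cdot|$ satisfies
the parallelogram law. Thus $\ell_M$ is Hilbertian and its unconditional basis is equivalent
to that of $\ell_2$. This again contradicts \eqref{eq:phi}.

(b) By duality we may assume that $r>2$. Every limit $L$ of $q=\|\cdot\|_1$ inherits the
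cotype inequality of $L_1$:
\[
\Ave_\pm L\Big(\sum_{i\leq m}\pm x_i\Big)\geq\frac1{\sqrt2}
\Big(\sum_{i\leq m}L(x_i)^2\Big)^{1/2}.
\]
For the vectors of Lemma~\ref{lem:modular}(ii) this gives
$c\sqrt{m/2}\leq\|L\|(2m)^{1/r}$, which fails for large $m$. So $q$ controls itself.

By Theorem~\ref{th:criterion}, a map of the form $x\mapsto[g_\alpha x]$ embeds $L_M$ into the
closed sublattice
\[
E=\big\{[x_\alpha]\in(L_M)_\UU:\textstyle\lim_\UU q(x_\alpha)=0\big\}.
\]
On $E$ we have $\|[x_\alpha]\|^r=\lim_\UU\rho(x_\alpha)$, and disjoint elements have disjoint
representatives. The $r$-th power of the norm is therefore additive on disjoint elements, so
$E$ is an $L_r(\mu)$-space \cite[Theorem~1.b.2]{LT2}. Being separable, $L_M$ embeds into
$L_r[0,1]$. By a theorem of Johnson, Maurey, Schechtman and Tzafriri \cite{JMST}, a separable
rearrangement invariant space on $[0,1]$ that embeds into $L_r$, with $r>2$, coincides with
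$L_r$ or $L_2$ up to an equivalent norm. The index of $M$ excludes $L_2$. Hence $M$ is
equivalent to $t^r$ at $\infty$.
\end{proof}

\subsection{The limits of the method}

The proof of Theorem~\ref{th:criterion} takes one term from each of infinitely many isometric
copies of a sequence, and it needs the resulting diagonal to remain negligible. We cannot
ensure this in $\ell_2(Z_2)$, where the copies may lie in different summands. We do not know
whether that space has an almost transitive renorming, nor whether every almost transitive
twisted Hilbert space is Hilbertian. The method also gives no contradiction for
$\ell_r\oplus\ell_2$ with $r\neq2$, since this space is crudely finitely representable in its
first summand. Finally, it says nothing about the isometric part of Mazur's problem, which
asks whether a transitive equivalent norm on a Hilbert space must be Euclidean.

\end{document}
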